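\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\wee}{\,\widetilde\wedge\,}
\newcommand{\tdtau}{\widetilde d_\tau}
\newcommand{\tdsup}{\widetilde d_{\mathrm{sup}}}
\newcommand{\tdinf}{\widetilde d_{\mathrm{inf}}}

\title{A short proof of the metric characterization\\ of subshifts with bounded powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kellendonk, Lenz and Savinien proved that a minimal aperiodic subshift has bounded powers exactly when the infimum and the supremum of a certain family of metrics are Lipschitz equivalent.
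We give a short proof which starts from the definitions and never computes the supremum.
A high power of a word $u$ is detected by a single test function, the length of the common prefix with $uuu\cdots$.
The proof also shows that the best Lipschitz constant is comparable to the largest power in the subshift.
\end{abstract}

\section{Introduction}

A subshift has bounded powers if there is a bound on the number of times a word can be repeated in a row in its sequences.
This combinatorial property can be read off from metrics which come from non commutative geometry.
Using the choice functions of Pearson \& Bellissard \cite{PB09}, Kellendonk \& Savinien \cite{KS} attached to a subshift a family of graphs, and to each graph a Connes distance \cite{Co94}.
For subshifts with one right-special word of each length, they showed that the two extremal distances are Lipschitz equivalent precisely when powers are bounded.
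Kellendonk, Lenz \& Savinien \cite{KLS} then built the graphs from privileged words and obtained the result for all minimal aperiodic subshifts.
Their theorem is surveyed in \cite{JKS}, and Savinien \cite{Sav} proved an analogue for tilings.

The proof in \cite{KLS} goes through an exact computation.
Each distance is identified with an extension of a graph metric and written as a series, and the series is optimized over all choice functions, which gives a summability criterion (Lemma~4.2 and Propositions~4.5 and~4.6 there, with proofs referred to \cite{KS}).
The criterion is then tested by means of the index of repulsiveness and a description of the privileged prefixes of a power (Lemmas~2.1 and~3.8 there).
The proof in \cite{Sav} starts from the same series and constructs long chains of slowly growing privileged patches.

The aim of this note is to prove the theorem of \cite{KLS} without the graph metric, the exact series, or the construction of such chains.
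The new ingredient is a test function.
Given a word $u$, let $h$ measure for how long a sequence agrees with $uuu\cdots$, and choose in every cylinder a point where $h$ is minimal.
Deleting an initial copy of $u$ lowers $h$, and this forces $h$ to vary by less than $2|u|$ along each edge of the resulting graph.
If a high power of $u$ occurs, $h$ varies by a large multiple of $|u|$ between two nearby points, and Lipschitz equivalence fails.

The other ingredients are known, and we prove them in the form we need.
Lemma~\ref{lem-metrics} is the easy part of the formulas of \cite{KS,KLS}.
That bounded powers make privileged prefixes grow geometrically is the idea used in \cite{KLS} for the direct implication.
Lemma~\ref{lem-h}~(ii), and its use to find a long privileged prefix, are word versions of steps in the proof of \cite[Lemma~3.3]{Sav}.

\medskip

Here is the plan.
Section~\ref{sect-subshifts} deals with subshifts, privileged words and the function $h$.
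Sections~\ref{sect-graphs} and~\ref{sect-metrics} recall from \cite{KLS} the graphs and the metrics $\tdinf$ and $\tdsup$.
Section~\ref{sect-char} contains the proof of the theorem.

\medskip

\noindent{\bf Theorem~\ref{thm-main}} (\cite[Theorem~5.1]{KLS}) {\em
A minimal aperiodic subshift over a finite alphabet has bounded powers if and only if its metrics $\tdinf$ and $\tdsup$ are Lipschitz equivalent.}

\section{Subshifts}
\label{sect-subshifts}

Let $\Aa$ be a finite alphabet, $\NM=\{0,1,2,\dots\}$, and $\sigma$ the left shift on $\Aa^\NM$.
Throughout, $\Xi\subset\Aa^\NM$ is a subshift (a non-empty closed set with $\sigma\Xi\subset\Xi$) which is {\em minimal} (all orbits are dense) and {\em aperiodic} (no point is periodic).
Its language $\Ll$ consists of the finite words occurring in its sequences.
For $w\in\Ll$, the cylinder $[w]$ is the set of $\xi\in\Xi$ with prefix $w$; it is non-empty, open and compact.

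Working with right-infinite sequences is no restriction.
The metrics of a bi-infinite subshift are defined in \cite{KLS} on the subshift of its right halves, which has the same language and is again minimal and aperiodic.
For a left-infinite subshift they are defined on its mirror image.

\subsection{Bounded powers}

One says that $\Xi$ has {\em bounded powers} if, for some integer $p\ge1$, no non-empty word $u$ satisfies $u^{p+1}\in\Ll$.
Whether or not this holds, aperiodicity excludes the sequence $u^\infty=uuu\cdots$ from $\Xi$.

\subsection{Privileged words}

A {\em complete first return} to a word $w$ is a word of $\Ll$ which begins and ends with $w$ and contains exactly two occurrences of it.
For the empty word these are the letters.
A word is {\em privileged} if it arises from the empty word by taking complete first returns a finite number of times (possibly zero).

If $\xi\in[w]$, then by minimality there is a least $t\ge1$ with $\sigma^t\xi\in[w]$.
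So $\xi$ begins with exactly one complete first return to $w$, which has length $|w|+t$.
By induction, the privileged prefixes of $\xi$ form a single sequence of words $\xi_0,\xi_1,\xi_2,\dots$, where $\xi_0$ is empty, $\xi_{n+1}$ is a complete first return to $\xi_n$, and
\begin{equation}
\label{eq-return}
|\xi_{n+1}|-|\xi_n|=\min\{t\ge1 \,:\, \sigma^t\xi\in[\xi_n]\}\,.
\end{equation}
For $\xi\ne\eta$ we write $\xi\wee\eta$ for their longest common privileged prefix.

\begin{lemma}
\label{lem-h}
Let $u$ be a word of length $q\ge1$.
For $\zeta\in\Xi$, let $h(\zeta)$ be the length of the longest common prefix of $\zeta$ and $u^\infty$.
Then $h$ is finite and continuous, and:
\begin{enumerate}[(i)]
\item if $h(\zeta)\ge q$, then $h(\sigma^q\zeta)=h(\zeta)-q$, and so $\zeta$ and $\sigma^q\zeta$ share their first $h(\zeta)-q$ letters;
\item if $h(\zeta)\ge|\zeta_n|+q$, then $|\zeta_{n+1}|\le|\zeta_n|+q$.
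\end{enumerate}
\end{lemma}
\begin{proof}
As $u^\infty\notin\Xi$, the value $h(\zeta)$ is finite, and it is determined by the first $h(\zeta)+1$ letters of $\zeta$.
Part (i) holds because $\sigma^qu^\infty=u^\infty$.
In (ii), part (i) gives $\sigma^q\zeta\in[\zeta_n]$, and \eqref{eq-return} applies.
\end{proof}

\section{Approximation graphs}
\label{sect-graphs}

\begin{defn}
A {\em choice function} is a map $\tau:\Ll\to\Xi$ such that $\tau(w)\in[w]$ for all $w$, and $\tau(v)=\tau(w)$ whenever $v$ is a prefix of $\tau(w)$ longer than $w$.
\end{defn}

Both choice functions constructed below come from the next lemma.

\begin{lemma}
\label{lem-choice}
For every continuous $g:\Xi\to\RM$ there is a choice function $\tau$ such that $\tau(w)$ minimizes $g$ on $[w]$ for all $w\in\Ll$.
\end{lemma}
\begin{proof}
Order the alphabet.
The minimizers of $g$ on $[w]$ form a non-empty compact set; let $\tau(w)$ be its lexicographically least element.
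This point remains the least minimizer in every smaller cylinder which contains it.
\end{proof}

\begin{defn}
A {\em weight function} is a strictly decreasing $\delta:\NM\to(0,\infty)$ with limit $0$ such that, for some $\overline c,\underline c>0$ and all integers $a,b\ge1$,
\[
\delta(ab)\le\overline c\,\delta(a)\delta(b)\,,\qquad \delta(2a)\ge\underline c\,\delta(a)\,.
\]
\end{defn}

We fix any weight function, and an integer $K\ge1$ with $\overline c\,\delta(K)\le\frac12$. Then
\begin{equation}
\label{eq-half}
\delta(Ka)\le\tfrac12\,\delta(a)\qquad\text{for all } a\ge1\,.
\end{equation}

The {\em approximation graph} of a choice function $\tau$ has an edge $(\tau(v),\tau(v'))$ whenever $v\ne v'$ are complete first returns to one privileged word $w$.
We call this an edge {\em over} $w$.
Both its ends lie in $[w]$, and its length is defined to be $\delta(|w|)$.

\section{Metrics}
\label{sect-metrics}

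\begin{defn}
Call $f\in C(\Xi)$ {\em $\tau$-admissible} if its values at the two ends of any edge differ by at most the length of that edge. Set
\[
\tdtau(\xi,\eta)=\sup\bigl\{|f(\xi)-f(\eta)| \,:\, f \text{ is $\tau$-admissible}\bigr\}\in[0,\infty]\,,
\]
and let $\tdinf=\inf_\tau\tdtau$ and $\tdsup=\sup_\tau\tdtau$, where $\tau$ runs over all choice functions.
\end{defn}

Since $\tdinf\le\tdsup$, Lipschitz equivalence means that $\tdsup\le C\,\tdinf$ for some finite $C$.

\begin{lemma}
\label{lem-metrics}
Let $\xi\ne\eta$ and $\xi\wee\eta=\xi_m=\eta_m$. Then
\begin{enumerate}[(i)]
\item $\tdinf(\xi,\eta)=\delta(|\xi_m|)$,
\item $\tdsup(\xi,\eta)\le\sum_{n\ge m}\bigl(\delta(|\xi_n|)+\delta(|\eta_n|)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Note that $\eta\notin[\xi_{m+1}]$ and $\xi\notin[\eta_{m+1}]$.
Let $f$ equal $\delta(|\xi_m|)$ on $[\xi_{m+1}]$ and $0$ elsewhere.
If $w$ is privileged and $f$ is not constant on $[w]$, then $w$ is a proper prefix of $\xi_{m+1}$, hence one of $\xi_0,\dots,\xi_m$, and $\delta(|w|)\ge\delta(|\xi_m|)$.
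So $f$ is admissible for every $\tau$, which gives ``$\ge$''.
For ``$\le$'', apply Lemma~\ref{lem-choice} to a continuous $g\ge0$ vanishing exactly at $\xi$ and $\eta$.
Then $(\xi,\eta)=(\tau(\xi_{m+1}),\tau(\eta_{m+1}))$ is itself an edge over $\xi_m$.

(ii) Let $f$ be $\tau$-admissible.
The sequence $\tau(\xi_n)$ begins with a complete first return $v$ to $\xi_n$, so $\tau(\xi_n)=\tau(v)$.
Hence $\tau(\xi_n)$ and $\tau(\xi_{n+1})$ are equal or joined by an edge over $\xi_n$.
As $\tau(\xi_n)\to\xi$ and $f$ is continuous, $|f(\xi)-f(\tau(\xi_m))|\le\sum_{n\ge m}\delta(|\xi_n|)$.
Add the same inequality for $\eta$.
\end{proof}

\section{Characterization of bounded powers}
\label{sect-char}

\begin{thm}
\label{thm-main}
A minimal aperiodic subshift over a finite alphabet has bounded powers if and only if its metrics $\tdinf$ and $\tdsup$ are Lipschitz equivalent.
\end{thm}
\begin{proof}
Suppose that $\Ll$ contains no $(p+1)$-th power of a non-empty word.
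Let $\xi\in\Xi$ and $n\in\NM$.
The word $\xi_{n+1}$ begins and ends with $\xi_n$, so it has period $t=|\xi_{n+1}|-|\xi_n|$.
Therefore $|\xi_{n+1}|<(p+1)t$, that is, $t\ge(|\xi_n|+1)/p$.
The same lower bound then holds for all later increments, and adding $pK$ of them gives $|\xi_{n+pK}|\ge K(|\xi_n|+1)$.
By \eqref{eq-half}, $\delta(|\xi_{n+pK}|)\le\frac12\delta(|\xi_n|)$.
Summing in blocks of $pK$ terms we get $\sum_{n\ge m}\delta(|\xi_n|)\le2pK\,\delta(|\xi_m|)$ for all $\xi$ and $m$, and Lemma~\ref{lem-metrics} yields
\begin{equation}
\label{eq-upper}
\tdsup\le4pK\,\tdinf\,.
\end{equation}

For the converse, suppose that $u^{2k+2}\in\Ll$, with $k\ge1$ and $q=|u|\ge1$.
The function $h$ of Lemma~\ref{lem-h} attains its maximum $H\ge(2k+2)q$ at some $\xi\in\Xi$.
Put $\eta=\sigma^{kq}\xi$.
By Lemma~\ref{lem-h}~(i) we have $h(\eta)=H-kq$, and in particular $\eta\ne\xi$.
We claim that
\begin{equation}
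\label{eq-lower}
\tdsup(\xi,\eta)\;\ge\;\frac k2\,\delta(H)\;\ge\;\frac{k\,\underline c}2\;\tdinf(\xi,\eta)\,.
\end{equation}
If powers are unbounded then $k$ can be taken arbitrarily large, so the claim proves the theorem.

For the first inequality, let $\tau$ minimize $h$ on every cylinder (Lemma~\ref{lem-choice}).
If $v$ is a complete first return to a privileged word $w$, then
\[
h(\tau(v))<|w|+2q\,.
\]
Otherwise Lemma~\ref{lem-h}~(ii), applied to $\zeta=\tau(v)$, gives $|v|\le|w|+q\le h(\zeta)-q$, and by Lemma~\ref{lem-h}~(i) the point $\sigma^q\zeta$ lies in $[v]$ and has a smaller value of $h$.
Now take an edge over $w$ at whose ends $h$ has different values.
As $h$ is not constant on $[w]$, the word $w$ is a prefix of $u^\infty$.
So both values are at least $|w|$; hence they differ by less than $2q$, and $|w|\le H$.
This shows that $f=\frac{\delta(H)}{2q}\,h$ is $\tau$-admissible, and $f(\xi)-f(\eta)=\frac k2\delta(H)$.

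For the second inequality, let $\eta_m=\xi\wee\eta$.
The sequences $\xi$ and $\eta$ share their first $h(\eta)$ letters, so $|\eta_{m+1}|>h(\eta)$.
By Lemma~\ref{lem-h}~(ii) this forces
\[
|\eta_m|>h(\eta)-q=H-(k+1)q\ge H/2\,.
\]
Thus $\delta(H)\ge\delta(2|\eta_m|)\ge\underline c\,\delta(|\eta_m|)=\underline c\,\tdinf(\xi,\eta)$, by Lemma~\ref{lem-metrics}~(i).
\end{proof}

The two estimates determine the Lipschitz constant up to factors depending only on $\delta$.

\begin{cor}
Suppose that $\Xi$ has bounded powers, and let $p$ be the largest integer such that $u^p\in\Ll$ for some non-empty $u$. Then
\[
\frac{\underline c}4\,(p-3)\;\le\;\sup_{\xi\ne\eta}\frac{\tdsup(\xi,\eta)}{\tdinf(\xi,\eta)}\;\le\;4Kp\,.
\]
\end{cor}
\begin{proof}
The upper bound is \eqref{eq-upper}.
The lower bound is trivial for $p\le3$, and for $p\ge4$ it follows from \eqref{eq-lower} with $k=\lfloor p/2\rfloor-1$.
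\end{proof}

\end{document}
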